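\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wt}{\widetilde}
\newcommand{\vp}{\varepsilon}

\begin{document}
\allowdisplaybreaks

\title[Phase retrieval for independent random variables]{Stable phase retrieval for real and complex spans of independent random variables in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C15, 46B09, 46E30, 60E15}

\begin{abstract}
We characterize the sequences of independent random variables whose closed span does stable phase retrieval in $L_p$. The scalars may be real or complex, $p$ may be anywhere in $(0,\infty]$, and the variables need not have mean zero. For $p\geq2$, the span does stable phase retrieval exactly when its subspaces generated by three of the variables do so uniformly. For $p<2$, a small-ball condition must be added.

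For mean-zero variables in $L_2$ we bound the stability constant from both sides, and neither bound can be improved by more than a universal factor. We also show that $m$ on the order of $n$ random vectors, together with the unit vector basis, give uniformly stable phase retrieval in dimension $n$ with no moments beyond the second.
\end{abstract}

\maketitle

\section{Introduction}

Many instruments record the magnitude of a signal and lose its phase. Suppose that the possible signals form a subspace $Z\subseteq L_p$ of functions with values in $\K=\R$ or $\K=\C$. At best, $|f|$ determines $f\in Z$ up to a unimodular scalar, and when it always does, $Z$ is said to \emph{do phase retrieval}. To measure errors we put
$$d(f,g)=\min\{\|f-\lambda g\|_p:\lambda\in\K,\ |\lambda|=1\},$$
and we let $C(Z)\in[0,\infty]$ be the least constant such that
$$d(f,g)\leq C(Z)\,\big\||f|-|g|\big\|_p\qquad\text{for all }f,g\in Z.$$
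The subspace \emph{does stable phase retrieval} if $C(Z)<\infty$.

Frames and continuous frames for infinite dimensional Hilbert spaces never give stable phase retrieval \cite{CCD,AG}. Calderbank, Daubechies, Freeman and Freeman \cite{CDFF} discovered that subspaces of $L_2(\R)$ can. They took real, independent, mean-zero, variance-one random variables $\xi_j$ on $[0,1]$, and proved that $\overline{\spn}(\xi_j+1_{(j,j+1]})$ does stable phase retrieval if and only if $\inf_j\|\xi_j\|_1>0$. Christ, Pineau and Taylor \cite{CPT} gave real and complex examples without the indicator functions, using higher moments and orthogonality relations. Freeman, Oikhberg, Pineau and Taylor \cite{FOPT} developed the general theory in Banach lattices; see also \cite{CGH} for complex scalars.

The closest result to ours is due to Abdalla, de Dios Pont, Ramos and Taylor \cite{ADRT}, who settled a conjecture of the authors of \cite{CDFF}. For real, independent, mean-zero, variance-one variables, they proved that $\overline{\spn}(\xi_j)$ does stable phase retrieval in $L_2$ if and only if there are $A,B$ with $0<A\leq\|\xi_j\|_1\leq B<1$ for all but at most one $j$. They also report having proved an $L_p$ version for $p>2$, so we claim no priority for the qualitative statement about real mean-zero variables when $2\leq p<\infty$. Our purpose is to remove the restrictions on the scalars, the exponent and the means, and to find the optimal constants in $L_2$.

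We need a little notation. Let $(\xi_j)$ be a finite or infinite sequence of independent $\K$-valued random variables in $L_p$, and let $Y$ be its closed span over $\K$. For a finite set $F$ of indices, let $Y_F$ be spanned by $(\xi_j)_{j\in F}$ and the constant functions that belong to $Y$. (When $p\geq1$ and the variables have mean zero, the only such constant is $0$.) Fix an independent copy $(\xi_j')$ of the sequence. If $x$ is a function of the $\xi_j$ and $x'$ is the same function of the $\xi_j'$, we write $\wt x=x-x'$. The following condition involves a number $a>0$ and a finite set $G$ of indices:
\begin{equation}\label{E:S}
\|\re\wt x\|_{p/2}\geq a\|\wt x\|_p\qquad\text{for all }x\in\spn(\xi_j)_{j\notin G}.
\end{equation}
For $p<\infty$, the Paley--Zygmund inequality shows that \eqref{E:S} amounts to a uniform small-ball estimate $\Prob(|\re\wt x|\geq a'\|\wt x\|_p)\geq\gamma$.

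\begin{thm}\label{T:main}
Let $0<p\leq\infty$, let $(\xi_j)$ be any sequence of independent $\K$-valued random variables in $L_p$, and let $Y=\overline{\spn}(\xi_j)$. The following are equivalent.
\begin{enumerate}
\item $Y$ does stable phase retrieval in $L_p$.
\item $\sup C(Z)<\infty$, where $Z$ ranges over the spaces spanned by the constants in $Y$ and three linear combinations of pairwise disjoint sets of the $\xi_j$.
\item $\sup_{|F|\leq3}C(Y_F)<\infty$, and \eqref{E:S} holds for some $a>0$ and some finite set $G$.
\end{enumerate}
If $p\geq2$, these are also equivalent to
\begin{enumerate}
\item[(4)] $\sup_{|F|\leq3}C(Y_F)<\infty$.
\end{enumerate}
\end{thm}

For every $p<2$, condition (4) is insufficient even for symmetric identically distributed variables (Example \ref{X:p}). Over $\C$, the number three cannot be lowered to two (Example \ref{X:three}). For mean-zero variables the characterization becomes explicit.

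\begin{cor}\label{C:centered}
Let $1\leq p\leq\infty$, and let $(\xi_j)$ consist of at least two independent mean-zero $\K$-valued random variables with $\|\xi_j\|_p=1$. Then $\overline{\spn}(\xi_j)$ does stable phase retrieval in $L_p$ if and only if there are $a>0$ and an index $j_0$ such that
\begin{enumerate}
\item[(a)] $\big\||\xi_j|-|\xi_k|\big\|_p\geq a$ for all $j\neq k$, and
\item[(b)] $\|\re x\|_{p/2}\geq a\|x\|_p$ for all $x\in\spn(\xi_j)_{j\neq j_0}$.
\end{enumerate}
If $p\geq2$, it is enough to check {\rm(b)} for $x=\lambda\xi_j$ with $|\lambda|=1$ and $j\neq j_0$.
\end{cor}

The case $\K=\R$, $p=2$ is the characterization in \cite{ADRT}. As another special case, independent copies of a mean-zero complex variable $\xi\in L_p$, $p\geq 2$, span a space doing stable phase retrieval if and only if $|\xi|$ is not constant and $\xi$ is not a multiple of a real variable. These two obstructions are familiar from the sub-Gaussian theory \cite{KL,KS}.

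We next consider the size of the constant in $L_2$. For independent mean-zero variables with $\|\xi_j\|_2=1$, define
$$\sigma=\inf_{j\neq k}\big\||\xi_j|-|\xi_k|\big\|_2,\qquad
\kappa=\inf_{j\neq k}\ \min_{\lambda\in\K,\,|\lambda|=1}\E\big|\re(\lambda\xi_j\overline{\xi_k})\big|.$$
In the next theorem, $t=1$ is the setting of \cite{CDFF} and $t=0$ is the setting of \cite{ADRT}, but the scalars may now be complex.

\begin{thm}\label{T:L2}
Let $(\xi_j)$ consist of at least two independent, mean-zero, variance-one $\K$-valued random variables on $[0,1]$. For $0\leq t\leq1$ let $X_t=\overline{\spn}(\xi_j+t1_{(j,j+1]})\subseteq L_2(\R)$. Then
$$\max\Big(\frac1{\sigma+t},\frac1{\sqrt\kappa}\Big)\leq C(X_t)\leq384\max\Big(\frac1{\sigma+t},\frac1\kappa\Big).$$
Over either field and for every $t$, each bound is attained up to a universal factor by examples with $\sigma\geq1$ and $\kappa$ arbitrarily small.
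\end{thm}

We have $\sigma^2=2-2\sup_{j\neq k}\|\xi_j\|_1\|\xi_k\|_1$, and over $\R$ also $\kappa=\inf_{j\neq k}\|\xi_j\|_1\|\xi_k\|_1$. So real variables with $A\leq\|\xi_j\|_1\leq B$ satisfy
\begin{equation}\label{E:AB}
C(X_0)\leq384\max\big(A^{-2},(1-B)^{-1/2}\big),\qquad C(X_1)\leq384A^{-2},
\end{equation}
and these exponents are optimal. For comparison, the estimates in \cite{CDFF} give $C(X_1)=O(A^{-3})$, and the quantitative proof in \cite{ADRT} does not aim at sharp constants. For $p\neq2$ our results are qualitative.

Finally we turn to frames. In \cite[Theorem 1.4]{CDFF}, uniform stability without higher moments is obtained from $m$ on the order of $n\log n$ random vectors and the unit vector basis. Without the basis vectors, order $n$ is known under sub-Gaussian or $(4+\delta)$-th moment hypotheses \cite{KL,KS,HL}. We remove the logarithm in \cite{CDFF}, with a different stability constant, and allow complex scalars.

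\begin{thm}\label{T:finite}
For each $\kappa_0>0$ there are $k_1,k_2,k_3>0$ with the following property. Let $n\geq 2$, and let $\xi_1,\dots,\xi_n$ be independent, mean-zero, variance-one $\K$-valued random variables with $\kappa\geq\kappa_0$. Let $v_1,\dots,v_m$ be independent copies of $(\xi_1,\dots,\xi_n)$, and let $T$ be the analysis operator of the frame $(m^{-1/2}v_i)_{i=1}^m\cup(e_j)_{j=1}^n$. If $m\geq k_1n$, then with probability at least $1-\exp(-k_2m)$,
$$\min_{|\lambda|=1}\|a-\lambda b\|_2\leq k_3\big\||Ta|-|Tb|\big\|_2\qquad\text{for all }a,b\in\K^n.$$
\end{thm}

As in \cite{CPT,ADRT}, we study the quadratic form $|f|^2-|g|^2$. The proofs in \cite{ADRT} treat small coefficients by infinite divisibility or by anticoncentration. We instead split the variables into three groups of comparable size and decouple the groups from one another. Section \ref{S:2} uses this to give a sufficient condition for stability. The rest of Theorem \ref{T:main} and Corollary \ref{C:centered} are proved in Section \ref{S:3}. Theorems \ref{T:L2} and \ref{T:finite} are proved in Sections \ref{S:4} and \ref{S:5}.

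\section{Stable phase retrieval for subspaces of $L_p$}\label{S:2}

In this section and the next, $(\xi_j)$ and $Y$ are as in Theorem \ref{T:main}, and $q=p/2$. Constants implicit in $\lesssim$ may depend on $p$, on the sequence $(\xi_j)$, and on $a$ and $G$ in \eqref{E:S}. For $r<1$, the triangle inequality in $L_r$ is used with a constant depending on $r$. A constant $\xi_j$ lies in every $Y_F$ and has $\wt\xi_j=0$, so we leave such variables out of the list while keeping the constants in $Y$. We write $Y_{\rm fin}=\bigcup_FY_F$, which is dense in $Y$. The section is devoted to the following result.

\begin{thm}\label{T:suff}
Suppose that \eqref{E:S} holds with the finite set $G$, and let $k=\max(2,|G|+1)$. If $\sup_{|F|\leq k}C(Y_F)<\infty$, then $Y$ does stable phase retrieval.
\end{thm}

We will often use that $\|UV\|_r=\|U\|_r\|V\|_r$ for independent $U,V$ and $0<r\leq\infty$. Also, by H\"older's inequality,
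\begin{equation}\label{E:square}
\big\||f|-|g|\big\|_p^2\leq\big\||f|^2-|g|^2\big\|_q\lesssim\big\||f|-|g|\big\|_p\,(\|f\|_p+\|g\|_p).
\end{equation}
The first lemma collects standard facts about symmetrization.

\begin{lem}\label{L:basic}
Let $r\in\{p,q\}$, let $x=\sum a_j\xi_j$ be a finite sum, and let $x_I=\sum_{j\in I}a_j\xi_j$.
\begin{enumerate}
\item[(i)] $\|\wt x_I\|_r\lesssim\|\wt x\|_r$ and $\|\re\wt x_I\|_r\lesssim\|\re\wt x\|_r$.
\item[(ii)] If $X$ is real with median $m$, then $\|X-m\|_r\lesssim\|\wt X\|_r\lesssim\|X\|_r$.
\item[(iii)] There is a constant function $c\in Y$ with $\|x-c\|_p\lesssim\|\wt x\|_p$.
\item[(iv)] If \eqref{E:S} holds, then $\|\wt x\|_p\lesssim\|\wt x\|_q$, whether or not $x$ involves indices in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), $\wt x_I$ is the average of $\wt x$ and $\wt x_I-\wt x_{I^c}$, which have the same distribution. Part (ii) follows from $\Prob(|X-m|>s)\leq2\Prob(|\wt X|>s)$ and the triangle inequality.

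Applying (ii) to real and imaginary parts gives a scalar $c$ with $\|x-c\|_p\lesssim\|\wt x\|_p$. This proves (iii) if $1\in Y$. If $1\notin Y$, then $|c|\operatorname{dist}(1,Y)\leq\|x-c\|_p$. Hence $\|x\|_p\lesssim\|\wt x\|_p$, and the constant $0$ works.

For (iv), split $x$ into $x_{G^c}$ and the finitely many terms $a_j\xi_j$ with $j\in G$. The estimate holds for each piece, and (i) lets us add the pieces.
\end{proof}

The next lemma is a version of the reduction to well-separated pairs in \cite[Theorem 3.9]{FOPT}. We prove it because we need it for $p<1$ as well.

\begin{lem}\label{L:red}
Let $Z$ be a linear space of $\K$-valued functions, equipped with a norm or an $L_p$ quasi-norm, and compute $d$ in that norm. If $f,g\in Z$ and $d(f,g)=1$, then there are $f_1,g_1\in Z$ with $\|f_1\|,\|g_1\|\lesssim1$, $d(f_1,g_1)\gtrsim1$, and
$$\big||f_1|-|g_1|\big|\leq\big||f|-|g|\big|\quad\text{pointwise}.$$
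The implicit constants depend only on the constant in the triangle inequality. If the norm comes from an inner product, then $f_1\perp g_1$ and $\|f_1\|^2+\|g_1\|^2=1$.
\end{lem}

\begin{proof}
Multiply $g$ by a unimodular scalar so that $\|f-g\|=1$. Put $u=(f+g)/2$ and $v=(f-g)/2$, so that $\|u\|\geq\|v\|=1/2$. Let $s=\|v\|/\|u\|\leq1$, $f_1=su+v$ and $g_1=su-v$. These have bounded norms. Wherever $(u,v)\neq(0,0)$,
$$\big||f_1|-|g_1|\big|=\frac{4|\re(u\overline v)|}{|u+v/s|+|u-v/s|}.$$
The denominator is an even convex function of $1/s$, so it is at least its value at $s=1$. This gives the pointwise inequality.

Over $\R$ we have $d(f_1,g_1)=1$. Over $\C$, the choice of phase gives $\|v\cos\theta-iu\sin\theta\|\geq\|v\|$ for all $\theta$, and hence $\|v-i\tau u\|\geq\|v\|$ for all real $\tau$. Therefore
$$\|f_1-e^{2i\theta}g_1\|=2\|v\cos\theta-isu\sin\theta\|\geq|\cos\theta|.$$
The triangle inequality then gives $|\sin\theta|\lesssim\|f_1-e^{2i\theta}g_1\|$ as well, so $d(f_1,g_1)\gtrsim1$. In an inner product space, $\langle f,g\rangle$ is real, so $\langle u,v\rangle$ is real. The last assertion follows from $\|su\|=\|v\|=1/2$.
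\end{proof}

By compactness, Lemma \ref{L:red} shows that a finite dimensional subspace of $L_p$ which does phase retrieval does so stably.

On $\K^2$ we use the Euclidean norm and the indefinite form
$$[z,w]=z_1\overline{w_1}-z_2\overline{w_2}.$$
Given $f,g\in Y_{\rm fin}$, write $(f,g)=c+\sum z_j\xi_j$ with $c,z_j\in\K^2$. For a set $I$ of indices, put
$$S_I=\sum_{j\in I}z_j\wt\xi_j .$$
The first part of the next lemma is the usual decoupling identity for quadratic forms; see \cite{DG}.

\begin{lem}\label{L:dec}
Let $I$ and $J$ be disjoint. Then $2\re[S_I,S_J]$ is a signed sum of four random variables, each distributed as $|f|^2-|g|^2$. If \eqref{E:S} holds and one of $I,J$ is disjoint from $G$, then
$$\big\|[S_I,S_J]\big\|_q\lesssim\big\||f|^2-|g|^2\big\|_q.$$
\end{lem}

\begin{proof}
Let $V=(f,g)$ and $Q(z)=[z,z]$. The vectors $V-S_I$, $V-S_J$ and $V-S_I-S_J$ are obtained from $V$ by replacing some $\xi_j$ with $\xi_j'$, so they are distributed as $V$. Moreover,
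$$2\re[S_I,S_J]=Q(V)-Q(V-S_I)-Q(V-S_J)+Q(V-S_I-S_J).$$
Now suppose that $I\cap G=\emptyset$, as we may by symmetry. For fixed $w\in\K^2$ we have $[S_I,w]=\wt x$, where $x=\sum_{j\in I}[z_j,w]\xi_j$. By \eqref{E:S},
$$\|[S_I,w]\|_q\leq\|[S_I,w]\|_p\leq a^{-1}\|\re[S_I,w]\|_q.$$
Since $S_J$ is independent of $S_I$, Fubini's theorem allows us to substitute $S_J$ for $w$ in the first and last terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:suff}]
Suppose that $Y$ fails stable phase retrieval. By density and Lemma \ref{L:red}, there are bounded sequences $(f_n),(g_n)$ in $Y_{\rm fin}$ such that
\begin{equation}\label{E:bad}
d(f_n,g_n)\gtrsim1\qquad\text{and}\qquad\big\||f_n|-|g_n|\big\|_p\to0.
\end{equation}
We suppress the index $n$, take all limits as $n\to\infty$, and pass to subsequences when convenient. Put $\mu(I)=\|S_I\|_p$. By Lemma \ref{L:basic}, $\mu(I)\lesssim1$ uniformly in $I$.

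\smallskip\noindent\emph{Step 1: the pair is not concentrated on $k$ variables.}
Suppose that along a subsequence there are sets $F=F_n$ with $|F|\leq k$ and $\mu(F^c)\to0$. By Lemma \ref{L:basic}(iii), $f$ and $g$ are then within $o(1)$ of $Y_F$. This contradicts \eqref{E:bad}, because the $C(Y_F)$ are bounded. Hence there is $\eta>0$ such that, for all large $n$,
\begin{equation}\label{E:spread}
\mu(F^c)\geq\eta\qquad\text{whenever }|F|\leq k.
\end{equation}

\smallskip\noindent\emph{Step 2: splitting into three groups.}
Choose $M\geq1$ so that $\mu(I\cup J\cup L)\leq M(\mu(I)+\mu(J)+\mu(L))$ for disjoint $I,J,L$, and let $\theta=\eta/(3M)$. Call $G$ and the singletons outside $G$ \emph{atoms}, and list the atoms in any order. Any two atoms contain at most $k$ indices together.

Let $P_1$ be the shortest initial segment of atoms with $\mu(P_1)\geq\theta$. It exists by \eqref{E:spread}. Let $P_2$ be the shortest segment immediately following it with $\mu(P_2)\geq\theta$. This also exists, since otherwise the complement of the last atom of $P_1$ would have $\mu\leq2M\theta<\eta$. Let $P_3$ consist of the remaining indices. Deleting the last atoms of $P_1$ and $P_2$ and using \eqref{E:spread} gives $\eta\leq M(2\theta+\mu(P_3))$, so $\mu(P_3)\geq\theta$.

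Relabel these sets as $I_1,I_2,I_3$ with $G\subseteq I_3$, and write $S_i=S_{I_i}$. Then $\|S_i\|_q\gtrsim1$ by Lemma \ref{L:basic}(iv). By Lemma \ref{L:dec} and \eqref{E:square},
\begin{equation}\label{E:orth}
\|[S_i,S_l]\|_q\to0\qquad\text{for }i\neq l.
\end{equation}

\smallskip\noindent\emph{Step 3: the three groups lie near one line.}
By independence and homogeneity,
$$\|S_1\|_q\min_{|w|=1}\|[S_2+S_3,w]\|_q\leq\|[S_2+S_3,S_1]\|_q\to0.$$
Using Lemma \ref{L:basic}(i), we obtain unit vectors $w=w_n$ with $\|[S_i,w]\|_q\to0$ for $i=2,3$. Choose a unit vector $u=u_n$ with $[u,w]=0$. The distance from any $z\in\K^2$ to the line $\K u$ is $|[z,w]|$. Projecting onto this line therefore gives
$$S_i=\alpha_iu+R_i,\qquad\|R_i\|_q\to0,\qquad1\lesssim\|\alpha_i\|_q\lesssim1\qquad(i=2,3),$$
where the scalar $\alpha_i$ and the vector $R_i$ are functions of $S_i$. Now
\begin{align*}
\alpha_2\overline{\alpha_3}\,[u,u]&=[S_2,S_3]-[\alpha_2u,R_3]-[R_2,S_3],\\
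\overline{\alpha_2}\,[S_1,u]&=[S_1,S_2]-[S_1,R_2].
\end{align*}
By \eqref{E:orth} and independence, both right sides tend to zero in $L_q$. Using independence on the left, we get $[u,u]\to0$ and $\|[S_1,u]\|_q\to0$. For $i=2,3$ it follows that $[S_i,u]=\alpha_i[u,u]+[R_i,u]\to0$ in $L_q$ too.

Along a subsequence, $u$ converges to a unit vector whose two coordinates have equal modulus. Since $S_1+S_2+S_3=(\wt f,\wt g)$, there is a unimodular $\lambda$ with $\|\wt f-\lambda\wt g\|_q\to0$. Replacing $g$ by $\lambda g$, which does not change $\mu$, and using Lemma \ref{L:basic}(iv), we have
\begin{equation}\label{E:same}
\|\wt f-\wt g\|_p\to0.
\end{equation}

\smallskip\noindent\emph{Step 4: the constant term.}
By \eqref{E:same} and Lemma \ref{L:basic}(iii), a subsequence of $f-g$ converges in $L_p$ to a constant $c$. By \eqref{E:bad}, $c\neq0$ and $\||g+c|-|g|\|_p\to0$. Thus \eqref{E:square} gives $\|2\re(\overline cg)+|c|^2\|_q\to0$, and so $\|\re(\overline c\,\wt g)\|_q\to0$.

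Restrict to the indices in $I_1$ by Lemma \ref{L:basic}(i), and apply \eqref{E:S}. This shows that the second coordinate of $S_1$ tends to zero in $L_p$. By \eqref{E:same} and Lemma \ref{L:basic}(i), the first coordinate does too. This contradicts $\mu(I_1)\geq\theta$.
\end{proof}

\section{Small-ball estimates and the characterization}\label{S:3}

We now show that \eqref{E:S} is necessary, that $G$ may be taken to have at most two elements, and that for $p\geq2$ the condition can be tested one variable at a time.

\begin{lem}\label{L:three}
For each $n$, let $x_{n,1},x_{n,2},x_{n,3}$ be linear combinations of pairwise disjoint sets of the $\xi_j$. Suppose that $\|\wt x_{n,i}\|_p=1$ and $\|\re\wt x_{n,i}\|_q\to0$ for $i=1,2,3$. If $Z_n$ is spanned by these three vectors and the constants in $Y$, then $C(Z_n)\to\infty$.
\end{lem}

\begin{proof}
We suppress $n$. Subtracting constants in $Y$, we may assume by Lemma \ref{L:basic}(iii) that $\|x_i\|_p\lesssim1$. Let $m_i$ be a median of $\re x_i$ and put $y_i=x_i-m_i$. By Lemma \ref{L:basic}(ii), $\|y_i\|_p\lesssim1$ and $\|\re y_i\|_q\to0$.

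We will find $f,g\in Z_n$ with $d(f,g)\gtrsim1$ such that $\Phi=||f|-|g||$ tends to zero in $L_q$ and is bounded in $L_{2p}$. This suffices, since $\|\Phi\|_p\leq\|\Phi\|_q^{1/3}\|\Phi\|_{2p}^{2/3}$. The bound in $L_{2p}$ will come from the inequality
\begin{equation}\label{E:min}
\big\|\min(|U|,|V|)\big\|_{2p}^2\leq\|UV\|_p=\|U\|_p\|V\|_p\qquad(U,V\text{ independent}).
\end{equation}

Over $\R$, choose a unit vector $(s_1,s_2)$ perpendicular to $(m_1,m_2)$. Let $u=s_1x_1+s_2x_2=s_1y_1+s_2y_2$, $f=u+x_3$ and $g=u-x_3$. Then $d(f,g)\gtrsim1$ by Lemma \ref{L:basic}(i) and (ii). Also $\Phi=2\min(|u|,|x_3|)$, which has the required properties.

Over $\C$, choose orthonormal $s,t\in\R^3$ perpendicular to $(m_1,m_2,m_3)$. Put $\beta=s+it$, $f=\sum_l\beta_ly_l$ and $g=\sum_l\overline{\beta_l}\,y_l$. The medians cancel, so $f,g\in Z_n$. The vectors $\beta$ and $\overline\beta$ are orthogonal in $\C^3$ and have norm $\sqrt2$, so $d(f,g)\gtrsim1$ by Lemma \ref{L:basic}(i) and (ii). Next,
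$$\Phi\leq|f+\overline g|=2\Big|\sum_l\beta_l\re y_l\Big|\to0\quad\text{in }L_q.$$
Finally, at a point where $|y_l|$ is the largest of the three moduli, both $|f|$ and $|g|$ differ from $|\beta_ly_l|$ by at most the sum of the other two. Hence $\Phi\leq2\sum_{l<l'}\min(|y_l|,|y_{l'}|)$, and \eqref{E:min} applies.
\end{proof}

Call an index $j$ \emph{flat} if $\re(\lambda\wt\xi_j)=0$ almost surely for some unimodular $\lambda\in\K$. Over $\R$ there are no flat indices. Over $\C$, flatness means that $\xi_j$ takes its values in a straight line in the plane.

\begin{lem}\label{L:flat}
If \eqref{E:S} holds with some finite set $G$, then it holds, for a possibly smaller $a>0$, with $G$ equal to the set of flat indices.
\end{lem}

\begin{proof}
Every flat index belongs to the original set $G$. If $j\in G$ is not flat, then $\min_{|\lambda|=1}\|\re(\lambda\wt\xi_j)\|_q>0$ by compactness. Given $x$ involving no flat index, split it into $x_{G^c}$ and the finitely many terms with $j\in G$. Each piece satisfies an estimate of the form \eqref{E:S}, and Lemma \ref{L:basic}(i) lets us add them.
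\end{proof}

We will use the following classical inequality for independent, real, mean-zero $X_j$:
\begin{equation}\label{E:L1}
\Big\|\sum X_j\Big\|_1\geq\frac1{\sqrt8}\,\E\Big(\sum X_j^2\Big)^{1/2}\geq\frac1{\sqrt8}\Big(\sum\|X_j\|_1^2\Big)^{1/2}.
\end{equation}
Indeed, inserting random signs increases the left side by a factor of at most $2$. One then applies Khintchine's inequality with constant $2^{-1/2}$ \cite{Sz} and Minkowski's inequality. This is the argument of \cite[Lemma 3.5]{CDFF}.

\begin{lem}\label{L:coord}
Let $2\leq p\leq\infty$. If the inequality in \eqref{E:S} holds for all $x=\lambda\xi_j$ with $\lambda\in\K$ and $j\notin G$, then \eqref{E:S} holds for some $a>0$.
\end{lem}

\begin{proof}
Normalize so that $\|\wt\xi_j\|_p=1$, and let $x=\sum_{j\notin G}a_j\xi_j$. If $p=\infty$, then independence and symmetry give
$$\|\re\wt x\|_\infty=\sum\|\re(a_j\wt\xi_j)\|_\infty\geq a\sum|a_j|\geq a\|\wt x\|_\infty.$$
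If $p<\infty$, H\"older's inequality between $L_1$ and $L_p$ gives $\|\re(\lambda\wt\xi_j)\|_1\geq a^{p-1}$ for $|\lambda|=1$ and $j\notin G$. By \eqref{E:L1}, $\|\re\wt x\|_q\gtrsim(\sum|a_j|^2)^{1/2}$. On the other hand, Khintchine's inequality and the triangle inequality in $L_{p/2}$ give
$$\|\wt x\|_p\lesssim\Big\|\Big(\sum|a_j\wt\xi_j|^2\Big)^{1/2}\Big\|_p\leq\Big(\sum|a_j|^2\Big)^{1/2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The implications $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)$ are immediate.

Assume (2). The spaces $Y_F$ with $|F|\leq3$ are among those in (2). If \eqref{E:S} failed for every $a$ and $G$, we could inductively choose combinations $x_n$ of pairwise disjoint sets of variables with $\|\wt x_n\|_p=1$ and $\|\re\wt x_n\|_q\to0$. Grouping them in threes, we would contradict (2) by Lemma \ref{L:three}. So $(2)\Rightarrow(3)$.

Assume (3). If $F$ consisted of three flat indices, then Lemma \ref{L:three}, applied to a sequence not depending on $n$, would give $C(Y_F)=\infty$. Thus there are at most two flat indices. By Lemma \ref{L:flat}, \eqref{E:S} holds with $|G|\leq2$, and Theorem \ref{T:suff} gives (1).

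Finally, assume (4) and $p\geq2$. If the hypothesis of Lemma \ref{L:coord} failed for every $a$ and $G$, we could choose the $x_n$ above to be multiples of single variables. Lemma \ref{L:three} would then contradict (4). Hence \eqref{E:S} holds, and $(4)\Rightarrow(3)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:centered}]
Here $1\notin Y$, and $\|x\|_p\leq\|\wt x\|_p\leq2\|x\|_p$ on $Y_{\rm fin}$ by Jensen's inequality. An index is flat exactly when $\K=\C$ and $\xi_j$ is a multiple of a real variable.

Suppose that $Y$ does stable phase retrieval. Taking conditional expectations shows that $d(\xi_j,\xi_k)\geq1$ for $j\neq k$, which gives (a). There is at most one flat index, because $|u+iv|=|u-iv|$ for real $u,v$. By Theorem \ref{T:main} and Lemma \ref{L:flat}, \eqref{E:S} holds with $G=\{j_0\}$ for some $j_0$. Since $\|\re\wt x\|_q\lesssim\|\re x\|_q$, we obtain (b).

Conversely, assume (a) and (b). If \eqref{E:S} failed for every choice of constant and finite set, there would be combinations $x_1,x_2$ of disjoint sets of variables, not involving $\xi_{j_0}$, with $\|\wt x_i\|_p=1$ and $\|\re\wt x_i\|_q$ arbitrarily small. Choose a real unit vector $(s_1,s_2)$ that cancels the medians of $\re x_1$ and $\re x_2$. Then $u=s_1x_1+s_2x_2$ has $\|u\|_p\gtrsim1$ and $\|\re u\|_q$ arbitrarily small, contrary to (b).

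If $p\geq2$ and (b) is assumed only for multiples of single variables, then Jensen's inequality gives $\|\re(\lambda\wt\xi_j)\|_q\geq\|\re(\lambda\xi_j)\|_q$, and Lemma \ref{L:coord} yields \eqref{E:S}. In either case no $j\neq j_0$ is flat, so \eqref{E:S} holds with $G=\{j_0\}$. By Theorem \ref{T:suff}, it remains to bound $C(Y_F)$ for $|F|=2$.

If these constants are unbounded, Lemma \ref{L:red} provides bounded sequences
$$f=a_1\xi_j+a_2\xi_k,\qquad g=b_1\xi_j+b_2\xi_k$$
satisfying \eqref{E:bad}. Here $j\neq k$ and the coefficients depend on $n$. The coefficients are bounded, so after passing to a subsequence and making an error of $o(1)$, we may assume that they are fixed. Let $H=(a_i\overline{a_l}-b_i\overline{b_l})_{i,l=1}^2$. Then $H\neq0$, since $d(f,g)\gtrsim1$, and $\det H=-|a_1b_2-a_2b_1|^2\leq0$.

Lemma \ref{L:dec} gives $|H_{12}|\,\|\wt\xi_j\|_q\|\wt\xi_k\|_q\to0$, so $H_{12}=0$ by Lemma \ref{L:basic}(iv). Hence $H_{11}H_{22}\leq0$, and
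$$|f|^2-|g|^2=H_{11}|\xi_j|^2+H_{22}|\xi_k|^2\to0\quad\text{in }L_q.$$
Both $|\xi_j|^2$ and $|\xi_k|^2$ have norm one in $L_q$, so $H_{11}=-H_{22}\neq0$. By \eqref{E:square}, $\||\xi_j|-|\xi_k|\|_p\to0$, contrary to (a).
\end{proof}

We finish the section with the two examples announced in the introduction.

\begin{ex}\label{X:p}
Let $0<p<2$. Take independent copies of a symmetric variable $\xi$ which has a density on $\K$ and satisfies $\Prob(|\xi|>s)\asymp s^{-p}(\log s)^{-2}$ for $s\geq2$. Then $\xi\in L_p$. If two elements of $\spn(1,\xi_1,\xi_2,\xi_3)$ have the same modulus, then the corresponding affine functions on $\K^3$ have the same modulus everywhere, so they differ by a unimodular factor. This finite dimensional space therefore does stable phase retrieval, and condition (4) holds.

Let $x$ be a sum of $n$ of the variables, and let $s_n=n^{1/p}(\log n)^{-2/p}$, so that $n\Prob(|\xi|>s_n)\asymp1$. By L\'evy's inequality,
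$$\|x\|_p^p\geq\tfrac12\E\max_{j\leq n}|\xi_j|^p\gtrsim\int_{s_n}^\infty\frac{n\,ds}{s(\log s)^2}\asymp s_n^p\log n.$$
On the other hand, $n\E(|\xi|^21_{|\xi|\leq s_n})\lesssim s_n^2$ and $n\E(|\xi|^q1_{|\xi|>s_n})\lesssim s_n^q$. As $q<1$, truncating at $s_n$ gives $\|x\|_q\lesssim s_n$. By symmetry and Lemma \ref{L:basic}(ii), $x$ and $\wt x$ have comparable norms. So \eqref{E:S} fails for every $a$ and $G$, and $Y$ does not do stable phase retrieval.
\end{ex}

\begin{ex}\label{X:three}
Let $\K=\C$, $p<\infty$, and $\xi_j=\gamma_j+i$ for $j=1,2,3$, where the $\gamma_j$ are independent real standard Gaussians. The span contains the linearly independent real functions $\xi_1-\xi_2$ and $\xi_2-\xi_3$, so it fails phase retrieval.

Suppose that $f=a_1\xi_1+a_2\xi_2$ and $g\in\spn(\xi_1,\xi_2)$ have the same modulus. Unique factorization in $\C[\gamma_1,\gamma_2]$ shows that $g$ is a unimodular multiple of $f$ or of $\overline f$. But $\overline f$ lies in the span only if $a_1+a_2=0$, and then $\overline f$ is a multiple of $f$. Thus $C(Y_F)<\infty$ whenever $|F|\leq2$.
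\end{ex}

\section{Optimal stability constants in $L_2$}\label{S:4}

From now on the $\xi_j$ have mean zero and variance one. For finitely supported coefficient vectors $a,b$, let $f=\sum a_j\xi_j$ and $g=\sum b_j\xi_j$, and put
$$H_{jk}=a_j\overline{a_k}-b_j\overline{b_k},\qquad D=\Big(\sum_{j\neq k}|H_{jk}|^2\Big)^{1/2},$$
$$h=|f|^2-|g|^2=\sum_{j,k}H_{jk}\xi_j\overline{\xi_k}.$$
In \cite{ADRT}, individual entries of $H$ are recovered from $h$ by bounded test functions. The next lemma controls all the off-diagonal entries together.

\begin{lem}\label{L:off}
There is a partition of the indices into sets $I$ and $J$ such that
$$W=\re\sum_{j\in I,\,k\in J}H_{jk}\xi_j\overline{\xi_k}\qquad\text{satisfies}\qquad\|W\|_1\geq\frac{\kappa D}{16}.$$
\end{lem}

\begin{proof}
Averaging over all partitions, we find one with $\sum_{I\times J}|H_{jk}|^2\geq D^2/4$. For $j\in I$ let $W_j=\re\big(\xi_j\sum_{k\in J}H_{jk}\overline{\xi_k}\big)$. Conditionally on $(\xi_k)_{k\in J}$, the $W_j$ are independent with mean zero. By \eqref{E:L1} and Minkowski's inequality,
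$$\|W\|_1\geq8^{-1/2}\Big(\sum_{j\in I}\|W_j\|_1^2\Big)^{1/2}.$$
The same argument, conditionally on $\xi_j$, gives
$$\|W_j\|_1^2\geq\frac18\sum_{k\in J}\big\|\re(H_{jk}\xi_j\overline{\xi_k})\big\|_1^2\geq\frac{\kappa^2}8\sum_{k\in J}|H_{jk}|^2.$$
Combining the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:L2}]
Write $x_j=\xi_j+t1_{(j,j+1]}$. We begin with the lower bound. The pair $x_j,x_k$ has $d^2\geq2$, and the squared distance between its moduli is $\||\xi_j|-|\xi_k|\|_2^2+2t^2$. Hence $1/C(X_t)\leq\sigma+t$. For $|\lambda|=1$, the pair $x_j\pm\overline\lambda x_k$ has $d\geq2$. Its moduli agree outside $[0,1]$, and by \eqref{E:square} their squared distance is at most $4\E|\re(\lambda\xi_j\overline{\xi_k})|$. Hence $1/C(X_t)\leq\sqrt\kappa$.

For the upper bound, let $a,b$ be finitely supported and orthonormal in $\ell_2$. Put $\Phi=||f|-|g||$ and
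$$\vp^2=\Big\|\big|\textstyle\sum a_jx_j\big|-\big|\sum b_jx_j\big|\Big\|_2^2=\|\Phi\|_2^2+t^2\displaystyle\sum(|a_j|-|b_j|)^2.$$
We claim that
\begin{equation}\label{E:eps}
\vp\geq\min(\sigma+t,\kappa)/96.
\end{equation}
The matrix $H$ has trace zero, and its nonzero eigenvalues are $1$ and $-1$. Thus $\E h=0$. Also $\|h\|_1\leq2\vp$ by the Cauchy--Schwarz inequality.

Suppose first that $D\geq1/2$. With $I,J,W$ as in Lemma \ref{L:off}, we have
$$2W=h-\E\big(h\mid(\xi_j)_{j\in I}\big)-\E\big(h\mid(\xi_k)_{k\in J}\big).$$
Therefore $\kappa/32\leq\|W\|_1\leq3\vp$, which gives \eqref{E:eps}.

Suppose next that $D<1/2$. Then $H$ is within $1/2$ of its diagonal part in operator norm, so there are indices $k\neq l$ with $H_{kk}\geq1/2$ and $H_{ll}\leq-1/2$. For each $j$ we have $\E(h\mid\xi_j)=H_{jj}(|\xi_j|^2-1)$. Moreover, $\E(|f|^2\mid\xi_j)$ and $\E(|g|^2\mid\xi_j)$ are both at most $(1+|\xi_j|)^2$. The conditional Cauchy--Schwarz inequality gives
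$$|H_{jj}|\,\big||\xi_j|^2-1\big|\leq2(1+|\xi_j|)\,\E(\Phi^2\mid\xi_j)^{1/2}.$$
Divide by $1+|\xi_j|$ and take $L_2$ norms to get $|H_{jj}|\,\||\xi_j|-1\|_2\leq2\vp$. We also have $t|H_{jj}|\leq2t\,||a_j|-|b_j||\leq2\vp$. Using these for $j=k$ and $j=l$,
$$\sigma+t\leq\big\||\xi_k|-1\big\|_2+\big\||\xi_l|-1\big\|_2+t\leq16\vp.$$
This proves \eqref{E:eps} in both cases.

Since $\|x_j\|_2\leq\sqrt2$, the moduli of any orthonormal pair in $\spn(x_j)$ are at distance at least $\rho=\min(\sigma+t,\kappa)/(96\sqrt2)$. Now take a pair in $\spn(x_j)$ with $d=1$ whose moduli are at distance $\delta$, and let $f_1,g_1$ be given by Lemma \ref{L:red}. We may assume that $\|f_1\|_2\geq\|g_1\|_2$, so that $\|f_1\|_2\geq2^{-1/2}$ and $\|f_1\|_2-\|g_1\|_2\leq\delta$. Write $g_1=\|g_1\|_2\,e$, where $e$ is a unit vector in the span orthogonal to $f_1$. Then
$$\rho\|f_1\|_2\leq\big\||f_1|-\|f_1\|_2|e|\big\|_2\leq2\delta.$$
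By homogeneity and density, $C(X_t)\leq2\sqrt2/\rho=384/\min(\sigma+t,\kappa)$.

It remains to show that both bounds are attained. Two variables suffice. Let $\delta>0$ be small, and let all events and auxiliary variables below be independent.

Let $\Prob(E_1)=\delta$ and $\Prob(E_2)=\delta^2$. Let $|\xi_1|=\delta^{-1/2}1_{E_1}$. Let $|\xi_2|$ equal $\sqrt\delta$ off $E_2$, and on $E_2$ let it be the constant that makes $\|\xi_2\|_2=1$. Give both variables phases uniformly distributed on the unimodular scalars of $\K$. Then $\|\xi_1\|_1\asymp\|\xi_2\|_1\asymp\sqrt\delta$, so $\kappa\asymp\delta$ and $\sigma\geq1$. Splitting according to $E_2$ gives $\E\min(|\xi_1|,|\xi_2|)^2\leq2\delta^2$. The moduli of $x_1+x_2$ and $x_1-x_2$ differ by at most $2\min(|\xi_1|,|\xi_2|)$, so $C(X_t)\geq1/(\sqrt2\,\delta)\asymp1/\kappa$.

For the other bound, let $\xi_j=\delta^{-1/2}1_{E_j}\gamma_j$ for $j=1,2$, where $\Prob(E_j)=\delta$ and the $\gamma_j$ are standard $\K$-valued Gaussians. Again $\kappa\asymp\delta$ and $\sigma\geq1$. The constant $C_\gamma=C(\spn(\gamma_1,\gamma_2))$ is finite by what we have proved. Integrating only over $E_1\cap E_2$ gives
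$$\|\Phi\|_2\geq\sqrt\delta\,C_\gamma^{-1}\min_{|\lambda|=1}\|a-\lambda b\|_2\qquad\text{for all }a,b\in\K^2.$$
Hence $C(X_t)\leq\sqrt2\,C_\gamma\delta^{-1/2}\asymp1/\sqrt\kappa$.
\end{proof}

The first example shows that the exponent of $A$ in \eqref{E:AB} is optimal. The exponent of $1-B$ is optimal by the lower bound $C(X_0)\geq1/\sigma$, applied to identically distributed variables with $\|\xi_j\|_1=B$.

\section{Stability in finite dimensions without higher moments}\label{S:5}

We combine Lemma \ref{L:off} with the small-ball method of Koltchinskii and Mendelson \cite{KM}. The standard tools used below (symmetrization, the Sudakov--Fernique inequality and the bounded differences inequality) can be found in \cite{V}. Implicit constants in this section are universal. Let
$$\mathcal P=\Big\{(a,b)\in\K^n\times\K^n:\ a\perp b,\ \|a\|_2^2+\|b\|_2^2=1,\ \sum(|a_j|-|b_j|)^2\leq\tfrac18\Big\}.$$

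\begin{lem}\label{L:ball}
If $\kappa\geq\kappa_0>0$, there is $\tau>0$, depending only on $\kappa_0$, such that for all $(a,b)\in\mathcal P$ the variables $f=\sum a_j\xi_j$ and $g=\sum b_j\xi_j$ satisfy $\Prob(||f|-|g||\geq\tau)\geq\tau$.
\end{lem}

\begin{proof}
We use the notation of Section \ref{S:4}. The sum $\sum_{j,k}|H_{jk}|^2=\|a\|_2^4+\|b\|_2^4$ lies in $[1/2,1]$, while $\sum H_{jj}^2\leq2\sum(|a_j|-|b_j|)^2\leq1/4$. So $D\geq1/2$. Take $I,J,W$ from Lemma \ref{L:off}, and let
$$W^*=\re[S_I,S_J]=\re\sum_{j\in I,\,k\in J}H_{jk}\wt\xi_j\overline{\wt\xi_k}.$$
Jensen's inequality gives $\|W^*\|_1\geq\|W\|_1\geq\kappa_0/32$, and orthogonality gives $\|W^*\|_2\leq2$. By the Paley--Zygmund inequality, $\Prob(|W^*|\geq\kappa_0/64)\gtrsim\kappa_0^2$. The first part of Lemma \ref{L:dec} then gives $\Prob(|h|\geq\kappa_0/128)\gtrsim\kappa_0^2$.

Since $\E(|f|+|g|)^2\leq2$, we have $\Prob(|f|+|g|>M/\kappa_0)\leq2\kappa_0^2/M^2$. Taking $M$ to be a large universal constant and using $|h|=||f|-|g||\,(|f|+|g|)$ proves the lemma.
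\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
Apply Lemma \ref{L:red} to the range of $T$, normed by $\|Ta\|:=\|a\|_2$. It shows that we need only bound $\||Ta|-|Tb|\|_2$ from below when $a\perp b$ and $\|a\|_2^2+\|b\|_2^2=1$. For such a pair outside $\mathcal P$, the unit vector basis already gives the bound $8^{-1/2}$.

For $(a,b)\in\mathcal P$, let
$$\varphi_{a,b}(v)=\min\big(\tau,\ \big||\langle a,v\rangle|-|\langle b,v\rangle|\big|\big).$$
Conjugating the $\xi_j$ does not change $\kappa$, so Lemma \ref{L:ball} gives $\E\varphi_{a,b}(v_1)\geq\tau^2$. Put
$$\Delta=\sup_{(a,b)\in\mathcal P}\Big(\E\varphi_{a,b}(v_1)-\frac1m\sum_{i=1}^m\varphi_{a,b}(v_i)\Big).$$
By symmetrization, $\E\Delta\lesssim m^{-1}\E\sup_{\mathcal P}\sum_i\gamma_i\varphi_{a,b}(v_i)$, where the $\gamma_i$ are independent real standard Gaussians. The quantity $\varphi_{a,b}(v)$ is a $\sqrt2$-Lipschitz function of $(\langle a,v\rangle,\langle b,v\rangle)$. We apply the Sudakov--Fernique inequality conditionally on the $v_i$. With independent standard $\K$-valued Gaussians $\Gamma_i,\Gamma_i'$, it gives
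\begin{align*}
\E\Delta&\lesssim\frac1m\,\E\sup_{\mathcal P}\re\Big(\Big\langle a,\sum_i\Gamma_iv_i\Big\rangle+\Big\langle b,\sum_i\Gamma_i'v_i\Big\rangle\Big)\\
&\lesssim\frac1m\Big(\E\Big\|\sum_i\Gamma_iv_i\Big\|_2^2\Big)^{1/2}=\sqrt{\frac nm}.
\end{align*}
Choose $k_1$ so that $m\geq k_1n$ implies $\E\Delta\leq\tau^2/4$. Changing one $v_i$ changes $\Delta$ by at most $\tau/m$. By the bounded differences inequality, $\Delta\leq\tau^2/2$ with probability at least $1-\exp(-\tau^2m/8)$. On this event, every $(a,b)\in\mathcal P$ satisfies
$$\big\||Ta|-|Tb|\big\|_2\geq\frac1m\sum_{i=1}^m\varphi_{a,b}(v_i)\geq\frac{\tau^2}2.$$
The theorem follows with $k_2=\tau^2/8$ and $k_3=\max(\sqrt8,2\tau^{-2})$.
\end{proof}

\end{document}
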